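# Logarithmically many neighbours determine a point cloud

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe only the unweighted directed $k$-nearest-neighbour graph of $n$ independent points in $\mathbb R^d$, drawn from an unknown density on an unknown domain. For $d\ge2$ we recover all the points up to a similarity, and the density up to a constant, as soon as $k\ge C\log n$ and $k=o(n)$. Earlier guarantees required $k$ to be at least a power of $n$. The order $\log n$ is optimal. For $d=1$ we show that a power of $n$ is necessary.

## 1. Problem and results

Call $(D,p)$ *regular* if $D\subset\mathbb R^d$ is bounded, open and connected with $C^2$ boundary, and $p\in C^1(\overline D)$ is a strictly positive probability density. Let $X_1,\dots,X_n$ be i.i.d. with density $p$. The graph $G_n$ on $\{1,\dots,n\}$ has an edge $i\to j$ when $X_j$ is among the $k=k_n$ nearest neighbours of $X_i$.

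An estimator is a function of $G_n$ and $d$ alone. It *recovers the density* if its outputs satisfy $\max_i|c_n\hat p_i-p(X_i)|\to0$ in probability for some random $c_n>0$. It *recovers the positions* if $\max_i|S_n\hat X_i-X_i|\to0$ in probability for some random similarities $S_n$.

### Previous results

Von Luxburg and Alamgir [9] posed the density problem and outlined a solution. Terada and von Luxburg [8] built on it to treat positions, under the condition
$$k\gg n^{2/(d+2)}(\log n)^{d/(d+2)}.\tag{1}$$
Arias-Castro [2] noted that these arguments appear incomplete. He recovered positions for $k\gg\sqrt{n\log n}$ when all local distance comparisons are also observed.

Hashimoto, Sun and Jaakkola [6] recovered the density and the geodesic distances under (1), assuming equicontinuity of the stationary law of the random walk on $G_n$. Their experiments suggested that degrees as low as $\log n$ might suffice. To my knowledge, no result for subpolynomial $k$ was known.

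### New results

**Theorem 1.** Let $d\ge2$. There is an estimator with the following property. For every regular $(D,p)$ there is $C_0$ such that, if $k\ge C_0\log n$ and $k/n\to0$, it recovers both the density and the positions.

**Theorem 2.** For every regular $(D,p)$ there is $c_0>0$ such that, if $1\le k\le c_0\log n$, no estimator recovers the positions. If $p$ is not constant, none recovers the density.

**Theorem 3.** Let $d=1$ and $k\le n^{1/9}$. No estimator recovers the density for all regular $(D,p)$, and none recovers the positions for all regular $(D,p)$.

Thus the threshold has order $\log n$ in every dimension $d\ge2$, but not in dimension one. I do not determine the exact exponent for $d=1$. The estimator is not that of [6], and I make no claim about its practical efficiency.

### The idea

Aaron and Cholaquidis [1] detect the boundary of a manifold through the displacement from a point to the barycentre of its $k$ neighbours. Measured in neighbourhood radii, this displacement has size $k^{-1/2}$ when the neighbourhood is symmetric, and size one at a boundary.

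A density gradient also displaces the barycentre, but only by about $r=(k/n)^{1/d}$. Condition (1) says that this signal beats the noise at every vertex. We instead average the displacements over large regions. The graph gives access to them through
$$\Omega_0(u,v)=\mathbf 1\{u\to v\}-\mathbf 1\{v\to u\}.$$
Indeed, for a slowly varying vector field $V$, the sum $\sum_{u,v}\Omega_0(u,v)\,V(\frac{u+v}2)\cdot(v-u)$ is approximately $2k\sum_uV(u)\cdot(\text{barycentre at }u-u)$.

The difficulty is that the directions must be estimated from the same graph. Their errors are correlated with the noise, while the bias must be $o(r)$. We transport the average through a sequence of scales, arranged so that non-consecutive scales use disjoint regions of space.

Integrating local edge statistics to obtain $\log p$ is the strategy of [9]. Estimating distances by counting common neighbours is also known; see for instance [4].

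## 2. The statistic

Put
$$r=(k/n)^{1/d},\qquad b=\frac1{d+3},\qquad \tau=\max\{r^{b/2},(\log n)^{-b}\},\qquad H=(\log n)^8.$$
Let $v_d$ be the volume of the unit ball, and $N(u)$ the set of out-neighbours of $u$.

**Estimated distances.** For $t\in[0,2]$, let $\Phi(t)$ be the fraction of the unit ball covered by its translate by a vector of length $t$. If $u\to v$ or $v\to u$, give $\{u,v\}$ the weight
$$w(u,v)=\max\{1/4,\ \Phi^{-1}(|N(u)\cap N(v)|/k)\}.$$
Let $W$ be the resulting shortest-path metric, and set $\hat d=W/\gamma$.

Here $\gamma=1$ if $k>H^{1/b}$. Otherwise $\gamma H$ is a median of $W$ between the vertices nearest to two points at distance $H$, for a homogeneous Poisson process of intensity $k/v_d$. Thus $\gamma$ depends only on $d,k,n$.

**The kernel.** An ordered pair $e=(x,y)$ has midpoint $z_e$, vector $h_e=y-x$, length $|e|$ and direction $\theta_e$. Fix the following objects, which depend only on $d$.

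* A Lipschitz function $\psi\ge0$, supported in $[0.9,1.1]$ and equal to a positive constant on $[0.95,1.05]$, with $\int\psi(t)^2t^{d-1}dt=1$.

* A number $\alpha\in(0,1/2)$ and an odd Lipschitz function $g$ on $\mathbb R$, with $g(\cos\phi)=0$ for $|\sin\phi|\le2\alpha$. We require that $\mathcal Gf(\theta)=\int g(\theta\cdot\theta')f(\theta')d\theta'$ has norm $1$ on $L^2(S^{d-1})$ and fixes linear functions.

  Such a $g$ exists. The function $g_0(t)=t/v_d$ gives the orthogonal projection onto linear functions. Cutting $g_0$ off very near $\pm1$ changes the operator little in norm, and spherical harmonics remain eigenfunctions by the Funk–Hecke formula. Now divide by the degree-one eigenvalue.

* The numbers $\beta=\alpha/20$ and $\Lambda=200/\beta$.

* A Lipschitz function $a_0\ge0$ supported in $[-\beta^2,\beta^2]$, normalised so that
$$a(y,h)=|h|^{-d}\big[a_0(|y-h|^2/|h|^2)+a_0(|y+h|^2/|h|^2)\big]$$
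is a probability density in $y$.

Define
$$\kappa(e,e')=\psi(|e|)\,a(z_{e'}-z_e,h_e)\,\psi(\Lambda|e'|)\,g(\theta_e\cdot\theta_{e'}).$$

By polarisation, $\kappa$ is an explicit function of the six distances between the four endpoints. On its support the four cross distances lie in $[1/4,2]$. Multiply that explicit function by a symmetric Lipschitz cutoff in the cross distances, equal to $1$ on $[1/4,2]^4$ and to $0$ off $[1/5,3]^4$. This extends $\kappa$ to a compactly supported Lipschitz function $\kappa^*$ of six nonnegative numbers. It changes sign when either pair is reversed.

**The recursion.** Let $\ell_s=\Lambda^s$, and let $m$ be maximal with $\ell_m\le\tau/r$. Let $\hat\nu_s$ give mass $\ell_s^{-d}(v_d/k)^2$ to each ordered pair of distinct vertices. For $1\le s\le m$, let $K_s(e,e')$ be $\ell_s^{-d}\kappa^*$ evaluated at the six values of $\hat d/\ell_s$, and set
$$\Omega_s(e)=\int K_s(e,e')\,\Omega_{s-1}(e')\,\hat\nu_{s-1}(de').\tag{2}$$
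All these quantities are functions of the graph.

**Setting for Sections 3–8.** Extend $p$ to a positive $C^1$ function on $\mathbb R^d$ that is constant outside a compact set. Rescale space by $1/r$ and put $D_n=D/r$. Let $\Pi$ be a Poisson process on $\mathbb R^d$ with intensity $\lambda(x)=kp(rx)$. The rescaled sample is $\Pi\cap D_n$ conditioned to have $n$ points. Until Section 8 we use the neighbour graph of all of $\Pi$.

The nominal neighbourhood radius is $\rho(x)=(v_dp(rx))^{-1/d}$. We have $\rho\asymp1$ and $|\nabla\rho|\le Cr$. Moreover, $\nabla\rho$ oscillates by $o(r)$ on sets of diameter $O(\ell_m)$. Put
$$t_s(e)=\frac{|e|}{\rho(z_e)\ell_s},\qquad L_s(e)=-\psi(1)\,\psi(t_s(e))\;\theta_e\cdot\nabla\rho(z_e).$$

We assume $k\ge\varepsilon^{-1/b}\log n$, where $\varepsilon$ is a sufficiently small constant, and we take $n$ large. Constants $c,C$ depend only on $(D,p)$, and in particular not on $\varepsilon$ or $s$.

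**Proposition 4.** Conditionally on $\#(\Pi\cap D_n)=n$, with probability tending to one,
$$\Omega_m(e)=L_m(e)+o(r)$$
uniformly over pairs $e$ of vertices in $D_n$.

## 3. Local distances

**Lemma 5.** With probability $1-O(1/n)$ the following holds. Let $1\le\ell\le\tau/r$, and let $x\ne y$ be vertices with $|x|\le n/2$ and $\min\{\hat d(x,y),|x-y|/\rho(x)\}\le20\ell$. Then
$$\big|\hat d(x,y)-\max\{1/4,|x-y|/\rho(x)\}\big|\le\eta(\ell)\,\ell,$$
where
$$\eta(\ell)=C\big(\varepsilon\ell^{-b}+(\log n)^{-b}\mathbf 1_{\ell\le H^2}+(\log n)^{-2}+r\ell\big).$$
Moreover, $\gamma\to1$.

*Proof.* **Step 1: counts.** For a unit lattice cube $Q$, let $\omega_Q$ be the least dyadic $t\le1/2$ such that every dyadic subcube of side $t$ has a count within a factor $1\pm t$ of its mean. Put $\omega_Q=1$ if there is no such $t$.

Chernoff's bound gives $\mathbb P(\omega_Q>t)\le2t^{-d}e^{-ckt^{d+2}}$. Separating the cases $kt^{d+3}\le1$ and $kt^{d+3}>1$ gives $\mathbb P(\omega_Q>t)\le Ce^{-ckt^{d+3}}$. Hence $\mathbb E\exp(ck\omega_Q^{1/b})\le C$.

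The $\omega_Q$ are independent, and $B(0,n)$ contains at most $n^dC^N$ connected sets of $N$ cubes. So with probability $1-O(1/n)$, every such set satisfies $\sum\omega_Q^{1/b}\le C(N+\log n)/k$. By Hölder's inequality it then satisfies
$$\sum\omega_Q\le C(k^{-b}N+\varepsilon N^{1-b}).\tag{3}$$
In particular $\omega_Q\le C\varepsilon$.

Let $\omega(u)$ be the largest $\omega_Q$ within a large constant distance of $u$. Approximation by subcubes shows that a convex set $S\subset B(u,4\rho(u))$ contains $\lambda(u)|S|+O(k(\omega(u)+r))$ points. It follows that:

* every location $u$ is within $C\omega(u)$ of a vertex;
* the neighbourhood radius of a vertex $u$ is $\rho(u)+O(\omega(u)+r)$;
* all edges incident to $u$ have length at most $1.1\rho(u)$.

Since $|\Phi'|\ge c$ on $[0,3/2]$, we also get
$$w(u,v)=\max\{1/4,|u-v|/\rho(u)\}+O(\omega(u)+r).\tag{4}$$

**Step 2: paths.** Put $t=|x-y|/\rho(x)$. If $t\le0.8$, then $x\to y$. Otherwise cut $[x,y]$ into pieces of length between $0.4\rho(x)$ and $0.8\rho(x)$, and move the cut points to nearest vertices. This gives a path, and hence an upper bound on $W(x,y)$.

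For the lower bound take a geodesic. It has $O(\ell)$ edges. It visits each unit cube $O(1)$ times, because weights are at least $1/4$ and unit cubes have bounded $W$-diameter. Summing (4) along both paths and using (3),
$$|W(x,y)-\max\{1/4,t\}|\le C\ell\,(k^{-b}+\varepsilon\ell^{-b}+r\ell).\tag{5}$$
The same argument for the homogeneous process gives $\gamma=1+O((\log n)^{-b})$. This proves the lemma when $\ell\le H^2$ or $k>H^{1/b}$.

**Step 3: long distances.** Suppose $k\le H^{1/b}$. We use the following form of Talagrand's inequality [7]. Let $F$ be a function of independent coordinates. Suppose every input $\mathcal X$ has a set $I$ of at most $N$ coordinates such that
$$F(\mathcal X')\le F(\mathcal X)+C\,\#\{i\in I:\mathcal X_i'\ne\mathcal X_i\}\quad\text{for all }\mathcal X'.$$
Then $\mathbb P(|F-\operatorname{med}F|\ge u)\le4e^{-cu^2/N}$.

Fix lattice points $x,y$ with $|x-y|=H\rho(x)+O(1)$, and let $F$ be the $W$-distance between their nearest vertices. Condition each cube in $B(x,H^2)$ on $\omega_Q\le C\varepsilon$. These cubes remain independent, and they determine $F$.

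Let $I$ consist of the $O(H)$ cubes within a large constant distance of a geodesic. Changing $j$ cubes of $I$, and any cubes outside $I$, affects $O(j)$ of its vertices and weights. Each affected run can be bridged at a cost proportional to its number of vertices. So $F$ is within $H^{3/4}$ of its median, except with probability $4e^{-c(\log n)^4}$.

The same holds for the process of constant intensity $\lambda(x)$, whose median is $\gamma H+O(H^{3/4})$ by scaling and isotropy. On $B(x,H^2)$ the two processes are at total variation distance $O(\sqrt k\,rH^{d+2})=o(1)$. Their medians therefore differ by $O(H^{3/4})$.

A union bound now gives $W(x,y)=\gamma H+O(H^{3/4})$ for all vertices in $B(0,2n/3)$ with $|x-y|=H\rho(x)+O(1)$. For general $x,y$, cut the segment into pieces with such displacements to get an upper bound. Cut a geodesic in the same way to get a lower bound. This yields
$$W(x,y)=\gamma t+O\big(\ell(H^{-1/4}+r\ell)+H\big),$$
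which proves the case $\ell>H^2$. ∎

Put $\delta_s=C\eta(\ell_s)$ with $C$ large. There are at most $\log n$ levels, and $O(\log\log n)$ of them have $\ell_s\le H^2$. Hence, for fixed $S$,
$$\sum_{s\le m}\delta_s\le C\varepsilon,\qquad\sum_{S<s\le m}\delta_s\le C\Lambda^{-bS}+o(1).\tag{6}$$

## 4. Separating the scales

The *ideal kernel* is
$$\bar K_s(e,e')=\ell_s^{-d}\,\kappa\Big(\frac e{\rho(z_e)\ell_s},\frac{e'}{\rho(z_e)\ell_s}\Big).$$
It is bounded by $C\ell_s^{-d}$ and has Lipschitz constant at most $C\ell_s^{-d-1}$.

Call $(e,e')$ *admissible* if
$$\tfrac12\le\frac{\Lambda|e'|}{|e|}\le2,\qquad|\sin\angle(h_e,h_{e'})|\ge\alpha,\qquad\min_\pm|z_{e'}-(z_e\pm h_e)|\le2\beta|e|.$$
These conditions hold with room to spare on the support of $\kappa$. Write $B(e)=B(z_e,3|e|)$. Admissibility implies, for one choice of sign,
$$B(e')\subset B(z_e\pm h_e,3\beta|e|)\subset B(e).\tag{7}$$
In particular the endpoints of $e$ lie outside $B(e')$.

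At level $s$, let $T(e,e')\subset B(e)$ be the neighbourhood of the six segments between the endpoints. Its width is $\beta|e'|$ if $s\ge2$, and $|e|$ if $s=1$.

**Lemma 6.** If $s\ge2$ and both $(e,e')$ and $(e',e'')$ are admissible, then $T(e,e')\cap B(e'')=\emptyset$.

*Proof.* By (7) it suffices to show that the points $z_{e'}\pm h_{e'}$ are farther than $4\beta|e'|$ from the six segments. This is clear for the segments $e$ and $e'$.

Each of the other four starts at an endpoint of $e'$. Its angle with $h_e$ has sine at most $6\beta$, so its angle with $h_{e'}$ has sine at least $\alpha/2$. The points $z_{e'}\pm h_{e'}$ lie on the line of $e'$, at distance at least $|e'|/2$ from both endpoints. Their distance to the segment is thus at least $\alpha|e'|/4=5\beta|e'|$. ∎

For a configuration $\mathcal X$ containing the four endpoints, define $K_s^{\rm loc}(e,e')$ like $K_s(e,e')$, with two changes. Use the neighbour graph of $\mathcal X\cap T(e,e')$, and allow only paths whose vertices lie within half the width of the segments. Put $K_s^{\rm loc}=0$ if this is undefined.

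Fix a Lipschitz cutoff $0\le\zeta\le1$, equal to $1$ on $[0.8,1.2]$ and to $0$ off $[1/2,2]$. Set
$$E_s=\mathbf 1_{\rm admissible}\;\zeta(t_s(e))\,\operatorname{clip}(K_s^{\rm loc}-\bar K_s),\qquad\tilde K_s=\bar K_s+E_s,$$
where clip truncates to $[-\delta_s\ell_s^{-d},\delta_s\ell_s^{-d}]$. Define $\tilde\Omega_s$ by (2) with $\tilde K_s$ in place of $K_s$, starting from $\tilde\Omega_0=\Omega_0$.

For every configuration, $E_s(e,e')$ depends only on the points in $T(e,e')$, and $\tilde\Omega_s(e)$ depends only on those in $B(e)$.

**Lemma 7.** On the event of Lemma 5, $\tilde\Omega_m=\Omega_m$ for pairs of vertices in $D_n$.

*Proof.* Suppose $K_s$ or $\bar K_s$ is nonzero at $(e,e')$. Lemma 5 applies to all six distances. It shows that $(e,e')$ is admissible, that $t_s(e)\in[0.8,1.2]$, and that $|K_s-\bar K_s|\le\delta_s\ell_s^{-d}$.

It remains to check that $K_s^{\rm loc}=K_s$ for admissible pairs with $t_s(e)\in[1/2,2]$. Let $y$ lie on a geodesic between two endpoints $x,x'$. Lemma 5 gives $|x-y|+|y-x'|\le|x-x'|+C\delta_s\ell_s$. So $y$ is within $C\sqrt{\delta_s}\,\ell_s$ of $[x,x']$, which is less than half the width when $\varepsilon$ is small. Half the width is at least $25\rho(z_e)$. Restricting to $T(e,e')$ therefore does not change the neighbours of any allowed vertex. ∎

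## 5. The first level and the ideal recursion

Put
$$\mu(dx)=\rho(x)^{-d}dx,\qquad\nu_s=\ell_s^{-d}\mu\otimes\mu=\mathbb E\hat\nu_s,\qquad\xi_s=k^{-1/2}\ell_s^{-d/2}+r,\qquad q=4d.$$
In the coordinates $(z,t,\theta)=(z_e,t_s(e),\theta_e)$, for bounded $t$,
$$\nu_s(de)=(1+O(r\ell_s))\,\mu(dz)\,t^{d-1}dt\,d\theta.\tag{8}$$
The kernel $\bar K_s$ acts on functions by integration against $\nu_{s-1}$.

Let $M_s(e)=\mathbb E\,\tilde\Omega_s(e;\Pi\cup e)$, where the endpoints of $e$ are inserted into $\Pi$. For a cube $Q$ of side $\ell_s$, put
$$Z_s(Q)=\ell_s^{-d}\int_{z_e\in Q,\ t_s(e)\le5}|\tilde\Omega_s|\,d\hat\nu_s,\qquad\sigma_s=\sup_Q\|Z_s(Q)\|_q.$$

**Lemma 8.**

1. For $t=t_0(e)\le5$, we have $\|\Omega_0(e;\Pi\cup e)\|_4\le C\min\{1,\xi_0^2/(t-1)^2\}$.
2. $\sigma_0\le C\xi_0$.
3. $\bar K_1M_0=L_1+o(r)$ uniformly.

*Proof.* Let $\Delta$ be the supremum of $|\#(\Pi\cap B)-\lambda(B)|$ over balls $B$ in a given region of bounded diameter. Balls form a VC class, so $\|\Delta\|_j\le C_j\sqrt k$ for each fixed $j$. This follows from [10, Theorem 2.14.1] after conditioning on the number of points.

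If $\Omega_0(u,v)\ne0$, then one of the open balls $B(u,|e|)$, $B(v,|e|)$ contains at least $k$ points besides its centre, and the other fewer than $k$. Their $\lambda$-masses differ by $O(kr)$. Hence
$$k|t-1|\le C(\Delta+kr+1).$$
Markov's inequality with $j=8$ gives (1) of the lemma. For fixed $u$, the same inequality confines $v$ to a shell containing at most $C(\Delta+kr+1)$ points. Summing over $u$ and using Hölder's inequality gives (2).

For (3), fix $z,\theta$ and put $u,v=z\mp t\rho(z)\theta/2$. Both balls increase with $t$. For bounded $t$ their masses are
$$kt^d\big(1\pm\tfrac{dt}2\,\theta\cdot\nabla\rho(z)+o(r)\big).$$
Let $\Gamma$ be a Gamma$(k)$ variable, and let $t_u,t_v$ be the values of $t$ at which these masses equal $\Gamma$. Then
$$M_0=\mathbb P(t<t_u)-\mathbb P(t<t_v).$$
Uniformly for bounded $\Gamma/k$, we have $t_u-t_v=-(\Gamma/k)^{2/d}\theta\cdot\nabla\rho(z)+o(r)$. Since $\Gamma/k\to1$ in probability,
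$$\int_0^5|M_0|\,dt\le Cr,\qquad\int\psi(t)M_0\,t^{d-1}dt=-\psi(1)\,\theta\cdot\nabla\rho(z)+o(r).$$
Now use (8), the normalisation of $a$, and the fact that $\mathcal G$ fixes linear functions. ∎

For a cube $Q$ of the grid of side $\ell_j$, write $[f]_Q=\sup|f|+\ell_j\operatorname{Lip}f$. Both terms are taken over pairs with endpoints within a large constant multiple of $\ell_j$ of $Q$.

**Lemma 9.** Fix $e$ and $0\le j<s\le m$. Let $f_j$ be the kernel of $\bar K_s\cdots\bar K_{j+1}$ with first argument $e$. Then
$$\int|f_j|\,d\nu_j\le C,\qquad\sum_Q[f_j]_Q^2\le C(\ell_s\ell_j)^{-d}.$$
Moreover, $\bar K_s\cdots\bar K_1M_0=L_s+o(r)$ uniformly in $s$ and $e$.

*Proof.* Use the coordinates (8). Up to a kernel of size $O(r\ell_i^{1-d})$ and range $O(\ell_i)$, the operator $\bar K_i$ is the composition of three maps:

* integration against $\psi(t')t'^{d-1}dt'$;
* the operator $\mathcal G$ in the direction variable;
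* for each $(t,\theta)$, integration against $\ell_i^{-d}a\big(\frac{z'-z}{\rho(z)\ell_i},t\theta\big)\mu(dz')$, followed by multiplication by $\psi(t)$.

The first two have $L^2$ norm one. The spatial kernel in the third is nonnegative, with row and column integrals $1+O(r\ell_i)$. Schur's test gives
$$\|\bar K_i\|_{L^2(\nu_{i-1})\to L^2(\nu_i)}\le1+Cr\ell_i.$$
Since $\sum_ir\ell_i\le C\tau$, we get $\|f_j\|_{L^2(\nu_j)}\le C\ell_s^{-d/2}$.

The support of $f_j$ has $\nu_j$-measure $O(\ell_s^d)$, which gives the first bound. The second is immediate for $j=s-1$. For smaller $j$, apply Cauchy–Schwarz locally to $f_j=\int f_{j+1}(e'')\bar K_{j+1}(e'',\cdot)\,\nu_{j+1}(de'')$ and to its increments.

For a fixed vector $y$, the same factorisation shows that $\bar K_i$ maps $\psi(t_{i-1})\,\theta\cdot y$ to $\psi(t_i)\,\theta\cdot y+O(r\ell_i|y|)$. Take $y=\nabla\rho(z_e)$ and start from Lemma 8(3). By the first bound, later operators amplify each error by at most a constant. The total error is $o(r)+O(\tau r)$. ∎

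## 6. The bias

**Lemma 10.** $\bar K_sM_{s-1}=L_s+o(r)$, uniformly in $1\le s\le m$.

*Proof.* Consider chains $\mathbf e=(e_s,\dots,e_0)$ in which consecutive pairs are admissible. By (7), all their endpoints are distinct. The multivariate Mecke formula gives
$$M_s(e_s)=\int\mathbb E\big[\tilde K_s\cdots\tilde K_1\,\Omega_0(e_0)\big]\prod_{j<s}\nu_j(de_j).$$
Here $\tilde K_j$ is evaluated at $(e_j,e_{j-1})$, and all endpoints of the chain are inserted into $\Pi$.

Let $\delta_s'\le\delta_s$ be the supremum of $\ell_s^d\|E_s\|_4$ over chains. For fixed $s$, only boundedly many unit cubes are involved. Their $\omega_Q$ tend to zero in probability, even after inserting $2s+2$ arbitrary points. By (4), the path argument of Lemma 5 and the proof of Lemma 7, it follows that $\delta_s'\to0$. With (6), this gives
$$\sum_{s\le m}\delta_s'=o(1).\tag{9}$$

Expand the product according to its highest ideal factor:
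$$\tilde K_s\cdots\tilde K_1=\sum_{i=1}^s(E_s\cdots E_{i+1})\,\bar K_i\,(\tilde K_{i-1}\cdots\tilde K_1)+E_s\cdots E_1.$$

**Terms with an ideal factor.** By Lemma 6 and (7), $E_s\cdots E_{i+1}$ depends only on points outside $B(e_{i-1})$. The factor $\tilde K_{i-1}\cdots\tilde K_1\Omega_0$ depends only on points inside it, and the endpoints of $e_i,\dots,e_s$ lie outside. So the expectation factorises exactly.

Integrating out $e_0,\dots,e_{i-1}$ produces $(\bar K_iM_{i-1})(e_i)$. The term $i=s$ is therefore $\bar K_sM_{s-1}$. A term with $i<s$ is bounded in absolute value by
$$C\delta_s'(C\varepsilon)^{s-1-i}\,\mathcal M,\qquad\text{where }\mathcal M=\max_{i\le m}\|\bar K_iM_{i-1}\|_\infty<\infty.$$

**The last term.** In every $E_j$ and $\nu_j$, replace $\rho$ by the constant $\rho(z_{e_s})$. This changes $E_j$ by $O(r\ell_s\ell_j^{-d})$, and $\nu_j$ by a factor $1+O(r\ell_s)$. By Lemma 8(1), the integral of $\|\Omega_0\|_4$ over $e_0$ is $O(\xi_0)$. The total change is thus at most
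$$Cs\,r\ell_s(C\varepsilon)^{s-1}\xi_0\le C2^{-s}r\xi_0.$$

Let $F(\mathbf e,\Pi)$ be the modified product $E_s\cdots E_1\Omega_0$, and let $J=\int\mathbb EF$ with respect to the modified measures. Hölder's inequality gives
$$\int\|F\|_2\le C(\delta_s'+r\ell_s)(C\varepsilon)^{s-1}\xi_0.$$

Let $\iota$ be the point reflection through $z_{e_s}$, which reverses $e_s$. The function $F$ is invariant under isometries applied to both arguments, and it is odd under reversal of $e_s$. Changing variables $e_j\mapsto\iota e_j$ for $j<s$ gives
$$2J=\int\big(\mathbb EF(\mathbf e,\Pi)-\mathbb EF(\mathbf e,\iota\Pi)\big),\qquad\int\|F(\mathbf e,\iota\Pi)\|_2=\int\|F(\mathbf e,\Pi)\|_2.$$

Let $\mathsf h$ be the $L^2$ distance between the square-root densities of the laws of $\Pi$ and $\iota\Pi$ on $B(e_s)$. For Poisson processes,
$$\mathsf h^2\le\min\Big\{2,\int_{B(e_s)}(\sqrt\lambda-\sqrt{\lambda\circ\iota})^2\Big\}\le\min\{2,Ckr^2\ell_s^{d+2}\}.$$
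Hence $\mathsf h\xi_0\le Cr\ell_s^{d/2+1}$. By Cauchy–Schwarz,
$$|J|\le\mathsf h\int\|F\|_2\le Cr(\delta_s'+r\ell_s)\,(C\varepsilon\Lambda^{d/2+1})^{s-1}\le Cr(\delta_s'+r\ell_s)$$
when $\varepsilon$ is small.

**Summation.** We have shown that $M_s=\bar K_sM_{s-1}+R_s$, where by (9)
$$\sum_s\|R_s\|_\infty=o(1)\,(\mathcal M+r).$$
Iterating and applying Lemma 9 gives $\bar K_sM_{s-1}=L_s+o(1)(\mathcal M+r)$. It follows that $\mathcal M\le Cr$, and the lemma is proved. ∎

## 7. The fluctuations

For a deterministic pair $e$, define
$$Y_s(e)=\int\bar K_s(e,e')\,\tilde\Omega_{s-1}(e')\,\hat\nu_{s-1}(de').$$
By the Mecke formula, $\mathbb EY_s=\bar K_sM_{s-1}$.

**Lemma 11.** For $1\le s\le m$ we have $\sigma_s\le C\xi_s$ and
$$\|Y_s(e)-\mathbb EY_s(e)\|_q\le C\ell_s^{-d/2}\Big(\sigma_0+\sum_{1\le j<s}\delta_j\sigma_{j-1}\ell_j^{d/2}\Big)+n^{-2}.\tag{10}$$

*Proof.* **A good event.** Let $\mathcal E$ be the following event. For each $j\le s$, every cube of the grid of side $\varepsilon\ell_j^{1/2}$ within distance $C\ell_s$ of $z_e$ has a count within a factor $1\pm\varepsilon\ell_j^{-1/2}$ of its mean. Since $d\ge2$ and $\varepsilon^{d+2}k\ge\varepsilon^{-1}\log n$, Chernoff's bound gives $\mathbb P(\mathcal E^c)\le n^{C-c/\varepsilon}$.

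Let $kZ^*$ be the maximum of $k$ and the counts of the unit cubes in this region. Every variable considered below is bounded by $n^C(CZ^*)^{2m+2}$. A Poisson variable of mean $O(k)$ has $L^j$ norm $O(k+j)$, and $m\le\log n\le k$. So this bound has $L^{2q}$ norm at most $n^C$. For small $\varepsilon$, Hölder's inequality shows that $\mathcal E^c$ contributes at most $n^{-2}$ to the estimates below.

**Telescoping.** With $f_j$ as in Lemma 9,
$$Y_s(e)=\int f_0\,\Omega_0\,d\hat\nu_0+\sum_{j=1}^{s-1}\int A_j\,\tilde\Omega_{j-1}\,d\hat\nu_{j-1},$$
where
$$A_j(e')=\int f_j(e'')E_j(e'',e')\,\hat\nu_j(de'')+\int f_j(e'')\bar K_j(e'',e')\,(\hat\nu_j-\nu_j)(de'').$$
On $\mathcal E$ we have $|A_j(e')|\le C\delta_j[f_j]_Q$ whenever $z_{e'}$ lies in the cube $Q$ of side $\ell_j$. For the first integral this follows from the clipping. For the second, approximate the Lipschitz integrand by constants on products of the small grid cubes, and use $\varepsilon\ell_j^{-1/2}\le\delta_j$.

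Split the $j$-th term according to the cube $Q$ containing $z_{e'}$. On $\mathcal E$, the part belonging to $Q$ has $L^q$ norm at most $C\delta_j[f_j]_Q\ell_j^d\sigma_{j-1}$. That part depends only on the points within $C\ell_j$ of $Q$. So the parts fall into boundedly many families of independent variables.

For independent centred variables, the Marcinkiewicz–Zygmund inequality gives $\|\sum U_i\|_q\le C(\sum\|U_i\|_q^2)^{1/2}$. By Lemma 9, the centred $j$-th term therefore contributes at most $C\delta_j\sigma_{j-1}(\ell_j/\ell_s)^{d/2}$. In the same way the initial term contributes $C\sigma_0\ell_s^{-d/2}$. This proves (10).

**Closing the recursion.** If the endpoints of a vertex pair $e$ are within $\vartheta\ell_s$ of those of $e^*$, where $\vartheta\le1$, then
$$|\tilde\Omega_s(e)-Y_s(e^*)|\le C(\delta_s+\vartheta)\sum_{Q'}Z_{s-1}(Q').\tag{11}$$
The sum runs over boundedly many nearby cubes. Choose $\vartheta$ to be a small constant, and use a net of boundedly many pairs $e^*$ for each cube. For small $\varepsilon$ we obtain
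$$\sigma_s\le\tfrac12\Lambda^{-d/2}\sigma_{s-1}+C\sup_e\|Y_s(e)\|_q+n^{-2}.$$
Put $y_s=\sigma_s/\xi_s$. By (10) and Lemma 10,
$$y_s\le\tfrac12y_{s-1}+C+C\sum_{1\le j<s}\delta_jy_{j-1}.$$
Since $y_0\le C$ and $\sum\delta_j\le C\varepsilon$, induction gives $y_s\le C$. ∎

### Proof of Proposition 4

Since $d\ge2$, we have $\ell_m^{-d/2}\le\ell_m^{-1}\le Cr/\tau$. Lemma 11 and the definition of $\delta_j$ give
$$\|Y_m(e)-\mathbb EY_m(e)\|_q\le Cr\Big(\frac{k^{-1/2}}\tau+\ell_m^{-b}+(\log n)^{-b}+\tau\Big)\le C\tau r.$$
Also $\sigma_{m-1}\le Cr$.

Each of the variables $Y_m(e)$ and $Z_{m-1}(Q)$ depends on a region carrying at most half the mass of $D_n$. On such a region, the law conditioned on $\#(\Pi\cap D_n)=n$ has bounded density with respect to the Poisson law. Indeed, that density is a point probability of a Poisson variable of mean at least $n/2$, divided by $\mathbb P(\mathrm{Poisson}(n)=n)$. So both $L^q$ bounds, with the same centring, hold under the conditioning. The event of Lemma 5 fails with conditional probability $O(n^{-1/2})$.

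Apply (11) with $s=m$ and $\vartheta=\tau$, noting that $\delta_m\le C\tau$. Pairs with $t_m(e)>2$ may be ignored, since $\tilde\Omega_m$ and $L_m$ vanish there. The rest are covered by $O(\tau^{-3d})$ net pairs and $O(\tau^{-d})$ cubes. Using Lemma 10,
$$\Big\|\sup_e|\tilde\Omega_m(e)-L_m(e)|\Big\|_q\le C\tau^{1-3d/q}r+o(r)=o(r).$$
Lemma 7 completes the proof. ∎

## 8. Proof of Theorem 1

We now use the observed graph, and work on the events of Lemma 5 and Proposition 4. If any step of the construction is undefined, the output is arbitrary.

**Removing the boundary.** As in [1], we recognise the boundary by its one-sided neighbourhoods. Define $c_d>0$ by
$$(1-c_d)v_d=\big|\{y:|y|\le2^{1/d},\ 0\le y_d\le1\}\big|.$$
Flag a vertex if its in-degree is less than $(1-c_d/2)k$. By Step 1 of Lemma 5, vertices farther than $C$ from $\partial D_n$ have in-degree $(1+O(\varepsilon))k$, so they are not flagged.

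Within bounded distance of a boundary point, $D_n$ is a half-space up to $o(1)$. All neighbourhood radii there are at most $(2^{1/d}+C\varepsilon)\rho$. Those of vertices at depth at least $\rho$ are at most $(1+C\varepsilon)\rho$. So a vertex within $C\varepsilon$ of the boundary has in-degree at most $(1-c_d+C\varepsilon)k$, and it is flagged. Every boundary point has such a vertex within distance $C\varepsilon$.

Call a vertex *deep* if its undirected hop distance from the flagged set exceeds $100\ell_m$. Call it *core* if that distance exceeds $\ell_m/\sqrt\tau$. Edges have bounded length, and segments can be followed in steps of about $\rho/2$. Therefore:

* a deep vertex $x$ has $B(x,40\rho(x)\ell_m)\subset D_n$;
* every vertex farther than $C\ell_m$ from $\partial D_n$ is deep;
* core vertices are farther than $c\ell_m/\sqrt\tau$ from $\partial D_n$;
* every vertex is within $C\ell_m/\sqrt\tau=o(1/r)$ hops of the core.

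For deep $x$ and $\hat d(x,y)\le2\ell_m$, computing $\hat d(x,y)$ and $\Omega_m(x,y)$ uses only vertices within $\hat d$-distance $10\ell_m$ of $x$. By Lemma 5 and the first item, these quantities agree with those computed from $\Pi$.

**The density.** Link two deep vertices if $\hat d(x,y)/\ell_m\in[0.96,1.04]$. For a link, Proposition 4 gives
$$-\frac{\hat d(x,y)\,\Omega_m(x,y)}{\psi(1)^2}=\log\rho(y)-\log\rho(x)+o(\tau).\tag{12}$$

Let $D^t$ be the set of points of $D$ farther than $t$ from $\partial D$. For small $t$, any two points of $D^t$ are joined in $D^t$ by a path of uniformly bounded length. Two vertices within $\rho\ell_m$ of each other, and farther than $C\ell_m$ from $\partial D_n$, are joined by two links through a vertex near the apex of an isosceles triangle. Hence any two core vertices are joined by $O(1/\tau)$ links.

Fix a core vertex $o$. For core $x$, define $\log\hat\rho(x)$ by summing the left side of (12) along a chain from $o$ to $x$ with the fewest links. Every other vertex copies the value of a core vertex nearest in hops. Then, uniformly,
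$$\hat\rho(x)=\rho(x)/\rho(o)+o(1).$$
Thus $\hat p=\hat\rho^{-d}$ recovers the density.

**The positions.** Choose $\hat X_x\in\mathbb R^d$ for the deep vertices so as to minimise, to within $1$,
$$\max_{x,y\text{ deep},\ \hat d(x,y)\le\ell_m}\Big||\hat X_x-\hat X_y|-\hat\rho(x)\hat d(x,y)\Big|.$$
The choice $\hat X_x=x/\rho(o)$ achieves $o(\ell_m)$.

Return to the original units, and put $F(rx)=r\rho(o)\hat X_x$. This map changes distances smaller than $c\tau$ between deep points by $o(\tau)$. The deep points are $o(\tau)$-dense in $D^{C\tau}$. By rescaling and compactness, on each ball of radius $c\tau/2$ there, $F$ is within $o(\tau)$ of an isometry.

Glue these isometries with a partition of unity at scale $\tau$. After increasing $C$, this gives a $C^1$ map $\tilde F$ on $D^{C\tau}$ such that
$$|\tilde F-F|=o(\tau)\text{ at sample points},\qquad\sup\operatorname{dist}(\nabla\tilde F,O(d))=o(1).$$
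The set $D^{C\tau}$ is connected, so after a reflection we may replace $O(d)$ by $SO(d)$.

The rigidity theorem of Friesecke, James and Müller [5] states that on a bounded Lipschitz domain $U$,
$$\min_{R\in SO(d)}\|\nabla f-R\|_{L^2(U)}\le C_U\|\operatorname{dist}(\nabla f,SO(d))\|_{L^2(U)}.$$
Apply it on $D^t$ for a fixed small $t$. Poincaré's inequality and the gradient bound show that $\tilde F$ is uniformly $o(1)$-close to an isometry on $D^t$. It is then $(Ct+o(1))$-close on $D^{C\tau}$, which contains the core.

Since $t$ is arbitrary, the core positions are recovered. Finally, give every non-core vertex the position of a core vertex nearest in hops. This adds an error $O(\sqrt\tau)$. Theorem 1 follows with $C_0=\varepsilon^{-1/b}$. ∎

## 9. Lower bounds

### Proof of Theorem 2

We use the isolated-clique construction from the connectivity theory of these graphs; see [3].

Take a cube made of $(2L+1)^d$ cells of side $r$, where $L>1+\sqrt d$ is a fixed integer. Call it a *trap* if the central cell and each cell of the outermost layer contain exactly $k+1$ points, and all other cells are empty.

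The central points of a trap form an isolated clique. They are each other's nearest neighbours. For any other point $y$, the segment from $y$ to a central point meets an outer cell, all of whose points are closer to $y$ than that central point is.

For a Poisson sample of intensity $np$, a given cube in $D$ is a trap with probability at least $e^{-Ck}$. Fix two disjoint closed balls in $D$, and in each fix $cn/k$ disjoint cubes. If $c_0$ is small, each ball contains a trap except with probability $\exp(-c\sqrt n/k)$. Conditioning on the sample size costs a factor $O(\sqrt n)$.

Take the first trap in each ball, and exchange the labels of the two cliques, matching their points in lexicographic order. This involution preserves the law of the sample and the labelled graph.

An estimator cannot be accurate to a small fixed tolerance for both labellings. The unchanged points determine the similarity up to a constant times that tolerance, while the exchanged points move a fixed distance. So it fails with probability at least $1/2-o(1)$.

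For the density, use the same argument with two balls on which $p$ has disjoint ranges. ∎

### Proof of Theorem 3

The notation of this proof is independent of the previous sections. Let $p_t(x)=1/(tx)$ on $(1,e^t)$. We show that the graph cannot reliably distinguish the uniform density from a mixture of the $p_t$, $t\in[t_0,2t_0]$, for a small constant $t_0$. We may list the points in increasing order, because the labels are an independent uniform permutation.

**An intermediate model.** Let $E_1,\dots,E_{n+1}$ be independent standard exponentials. Divide the indices into consecutive blocks of length $B=k+1$, and the blocks into consecutive triples.

Let $\theta_i$ start at $0$, and let it increase by $s=3Bt/n$ between the second and third blocks of each complete triple. Then $\theta_i=ti/n+O(tB/n)$. Let $P_t$ be the law of
$$V_i=\sum_{j\le i}e^{\theta_j}E_j.$$
Under $P_0$, the graph of $V_1,\dots,V_n$ has the law of the graph of a uniform sample.

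**Step 1: the graph laws under $P_0$ and $P_t$ are close.** The graph is determined by the signs of $2V_i-V_j-V_{j+k+1}$ for $j<i<j+k+1$. Each sign involves at most two adjacent blocks.

For each block, let $U$ be the logarithm of the sum of its $E_i$. It is independent of their proportions within the block. Its density $f$ satisfies $f\le C\sqrt B$ and $\int((\sqrt f)')^2=B/4$.

Condition on everything except the value of $U$ in the middle block of each triple. Signs not involving these values agree in the two models.

Consider a triple with values $U_1,U_2,U_3$. Under $P_0$, its remaining signs compare $U_2$ with two sets of thresholds $\mathcal T_1$ and $\mathcal T_3$. Each $\mathcal T_a$ has at most $B^2$ elements, and is the translate by $U_a$ of a set determined by the proportions. Under $P_t$, the set $\mathcal T_3$ is replaced by $\mathcal T_3+s$.

Put $g=\min\{1,\operatorname{dist}(\mathcal T_1,\mathcal T_3)\}$. A union bound gives $\mathbb P(g\le x)\le CB^{9/2}x$. Let $\mathsf h^2$ be the squared Hellinger distance between the two conditional laws of these signs.

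If $g\le2s$, using the same $U_2$ in both models gives $\mathsf h^2\le CB^{5/2}s$.

If $g>2s$, the map
$$\phi(u)=u+s\,(1-\operatorname{dist}(u,\mathcal T_3)/g)_+$$
is increasing, fixes $\mathcal T_1$, and shifts $\mathcal T_3$ by $s$. It turns one set of comparisons into the other. Hence
$$\mathsf h^2\le\int\big(\sqrt{f(\phi)\phi'}-\sqrt f\big)^2\le Cs^2B+C(s/g)^2B^{5/2}g.$$

In both cases $\mathsf h^2\le CB^{5/2}s^2/\max\{g,s\}$. Therefore $\mathbb E\mathsf h^2\le CB^7s^2\log n$.

There are at most $n/B$ triples, and they are conditionally independent. So the squared Hellinger distance between the graph laws is $O(B^8\log n/n)=o(1)$, uniformly for $t\in[t_0,2t_0]$.

**Step 2: comparison with i.i.d. samples.** Let $Q_t$ be the law of the first $n+1$ points of a Poisson process on $[0,\infty)$ with intensity $(1+tx/n)^{-1}$. Use the chain rule for relative entropy, together with $u\log(u/v)-u+v\le(u-v)^2/v$ for the hazard rates. This gives
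$$\mathrm{KL}(P_t\|Q_t)\le\sum_i\mathbb E_{P_t}\int_{V_{i-1}}^{V_i}\big(e^{-\theta_i}(1+tx/n)-1\big)^2dx.$$
We have $1+t\,\mathbb EV_i/n=e^{\theta_i}+O(tB/n)$ and $\|V_i-\mathbb EV_i\|_4\le C\sqrt n$. Since $B\le\sqrt n$, each summand is $O(t^2/n)$. By Pinsker's inequality, we can fix $t_0$ so that $\mathrm{TV}(P_t,Q_t)\le1/4$ for $t\le2t_0$.

Put $S_i=E_1+\dots+E_i$. Under $Q_t$ we may write $1+tV_i/n=e^{tS_i/n}$. Given $S_{n+1}$, these values for $i\le n$ form an ordered i.i.d. sample from $p_{t'}$, where $t'=tS_{n+1}/n$. If $t$ is uniform on $[t_0,2t_0]$, the law of $t'$ converges to that uniform law in total variation.

So the graph laws under the uniform density and under the mixture of the $p_t$ are at total variation distance at most $1/4+o(1)$.

**Conclusion.** Recovery of the density would distinguish these two cases through $\max\hat p_i/\min\hat p_i$. Recovery of the positions would distinguish them through the distance between the median and the midrange, divided by the range. By dominated convergence in $t$, both error probabilities would tend to zero. This contradicts the total variation bound. ∎
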